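\documentclass[12pt]{amsart}
\usepackage[myheadings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\cro}{cr}

\newcommand{\R}{\mathbb R}
\renewcommand{\phi}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Fillings of Finslerian 2-discs by surfaces of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov proved that a Finsler 2-disc with minimal geodesics has the least
Holmes--Thompson area among all discs with the same or larger boundary
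distances. We remove the restriction on the topology of the competing
surface at the cost of an absolute constant. In the Riemannian case a
competitor of any genus, orientable or not, has at least $\pi/4$ of the
area of the disc. In the Finsler case the constant is $1/2$ if the disc
is reversible and $1/4$ in general. The same bounds hold, per sheet, for
oriented surfaces whose boundary winds several times around the boundary
of the disc.
\end{abstract}

\maketitle

\section{Introduction}

For a Riemannian or Finsler metric $\phi$ on a compact connected surface
$M$, we write $d_\phi$ for the associated distance. Let $D$ be the closed
two-dimensional disc, let $S=\pd D$, and fix a metric $\phi_0$ on $D$.
We call $(M,\phi)$ a \textit{filling} of $(D,\phi_0)$ if $\pd M$ is
identified with $S$ and
$$
 d_\phi(x,y)\ge d_{\phi_0}(x,y)\qquad\text{for all $x,y\in S$}.
$$
One would like to bound the area of a filling from below by the area of
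$(D,\phi_0)$. This requires an assumption on $\phi_0$, since a part of the
disc may be invisible from the boundary. We say that $\phi_0$ has
\textit{minimal geodesics} if each geodesic lying in the interior of $D$
is a shortest path. The boundary is not required to be convex.

\begin{theorem*}[S.~Ivanov \cite{I11}]
If $\phi_0$ is a Finsler metric with minimal geodesics on $D$, then no
filling of $(D,\phi_0)$ homeomorphic to the disc has smaller
Holmes--Thompson area.
\end{theorem*}

Ivanov's proof rests on the Jordan Curve Theorem, and in
\cite[\S1.4]{I11} he asks what happens for fillings of higher genus.
Answers are available for special discs. Euclidean and hyperbolic regions
are minimal among orientable Riemannian fillings of any genus
\cite{frm}, and so are their small perturbations \cite{BI10,BI13}. For
the hemisphere the question is Gromov's filling area conjecture, which was
confirmed in genus one in \cite{BCIK} and for M\"obius bands in
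\cite{Cos}.

In this paper we treat all discs with minimal geodesics and all topological
types of fillings at once. We do not obtain exact minimality. We show that
topology can save only a definite, explicit fraction of the area.

\subsection{Riemannian fillings}

\begin{theorem}\label{riem}
Let $g_0$ be a Riemannian metric with minimal geodesics on $D$. Then every
Riemannian filling $(M,g)$ of $(D,g_0)$, orientable or not and of any
genus, satisfies
$$
 \area(M,g)\ge\frac\pi4\,\area(D,g_0).
$$
\end{theorem}

For the unit hemisphere this is the bound $\pi^2/2$, which also follows by
mapping $M$ to the plane with two distance functions. Better bounds are
known for that particular disc, see \cite{CLZ} and \cite{Zust}; the
latter paper gives $11\pi^2/20$. The content of Theorem~\ref{riem} is that
the ratio $\pi/4$ persists for every disc, with no assumption on its
curvature or shape. The argument with two functions does not give this:
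their image has area at most the squared diameter, which is a negligible
part of the area of, say, a large hyperbolic disc.

We know of no earlier explicit constant valid for all discs with minimal
geodesics. For orientable fillings, the existence of some positive constant
can, as far as we can see, be extracted from the undistortion theorem of
Basso, Wenger and Young \cite{BWY} and the bound of J\o rgensen and Lang
\cite{JL} on the Nagata dimension of planar spaces.

\subsection{Finslerian case}
As in \cite{I11}, a \textit{Finsler metric} is a continuous function
$\phi:TM\to\R$, smooth off the zero section, whose restriction to each
tangent plane is a possibly non-symmetric norm such that $\phi^2$ has
positive definite Hessian away from the origin. It is \textit{reversible}
if these norms are symmetric. Let $B_x\subset T_xM$ be the unit ball and
$B_x^*\subset T_x^*M$ its polar. In local coordinates, the
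Holmes--Thompson area $\vol_2^{ht}$ and the Busemann area $\vol_2^b$ have
densities $|B_x^*|/\pi$ and $\pi/|B_x|$, where $|\cdot|$ is the Lebesgue
measure. For a Riemannian metric both equal the usual area.

\begin{theorem}\label{finsler}
Let $\phi_0$ be a Finsler metric with minimal geodesics on $D$, and let
$(M,\phi)$ be any Finsler filling of $(D,\phi_0)$. If $\phi_0$ is
reversible, then
$$
 \vol_2^{ht}(M,\phi)\ge\frac12\,\vol_2^{ht}(D,\phi_0).
$$
If $\phi_0$ is not reversible, the same holds with $1/4$ in place of
$1/2$.
\end{theorem}

Note that $\phi$ is not assumed reversible in either case.

\subsection{Fillings with multiplicity}
Both theorems are special cases of a statement in which the boundary of
$M$ may be disconnected and may cover $S$ several times. Let
$\beta:\pd M\to S$ be a continuous map. Its \textit{multiplicity} $q$ is
$|\deg\beta|$ if $M$ is orientable, where $\pd M$ carries the boundary
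orientation. If $M$ is non-orientable, $q\in\{0,1\}$ is the degree of
$\beta$ modulo~2. For a filling, $\beta$ is the identity and $q=1$.

\begin{theorem}\label{main}
Let $\phi_0$ be a Finsler metric with minimal geodesics on $D$. Put $c=1$
if $\phi_0$ is reversible and $c=1/2$ otherwise. Let $(M,\phi)$ be a
compact connected Finsler surface and $\beta:\pd M\to S$ a map of
multiplicity $q$ such that
\begin{equation}\label{assum}
 d_\phi(x,y)\ge d_{\phi_0}(\beta(x),\beta(y))
 \qquad\text{for all $x,y\in\pd M$}.
\end{equation}
Then, with $A=cq\,\vol_2^{ht}(D,\phi_0)$, the following hold.

{\rm(1)} $\vol_2^{ht}(M,\phi)\ge\frac12A$.

{\rm(2)} If $\phi$ is reversible, then $\vol_2^b(M,\phi)\ge\frac{\pi^2}{16}A$.

{\rm(3)} If $\phi$ is Riemannian, then $\area(M,\phi)\ge\frac\pi4A$.
\end{theorem}

The proof occupies the rest of the paper. In section~\ref{sec-mass} we
introduce the mass of a pseudo-metric on $M$ and compare it with the three
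areas. In section~\ref{sec-chords} we replace the boundary distances of
$\phi_0$ by a finite weighted system of chords whose crossings account for
the area of the disc. The ideas in these two sections are known, and their
sources are indicated there. The new step is in section~\ref{sec-remove}.
We remove the chords one at a time, and for each of them we find a strip in
$M$ that pays for its crossings and can be collapsed without violating the
distance bounds imposed by the remaining chords. The pieces are put
together in section~\ref{sec-proof}.

\subsection{Remarks and open questions}

1. The statement one would most like to have is Theorem~\ref{finsler} with
constant 1 for reversible metrics. It would contain Gromov's conjecture
and answer Ivanov's question in full. We neither prove nor disprove it,
and we do not claim that any of our constants is optimal.

2. Some loss is unavoidable in Theorem~\ref{main}. Burago and Ivanov showed
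that a flat disc in a normed space may fail to minimize the
Holmes--Thompson area among chains with rational coefficients
\cite{BI02,BI04}; see also \cite[\S4]{I10}. Hence a proof of the sharp
Finsler inequality has to distinguish $q=1$ from large $q$, and our
argument does not.

3. Minimality of geodesics is used only to identify the area of
$(D,\phi_0)$ with the supremum of the boundary integrals $I(P)$ recalled in
section~\ref{sec-chords}. For an arbitrary Finsler metric $\phi_0$ on $D$,
the proof gives Theorem~\ref{main} with $\sup_PI(P)$ in place of
$\vol_2^{ht}(D,\phi_0)$.

\section{Pseudo-metrics and mass}
\label{sec-mass}

From now on $M$, $\phi$, $\beta$ and $q$ are as in Theorem~\ref{main}. Put
$$
 \psi(v)=\tfrac12\bigl(\phi(v)+\phi(-v)\bigr),\qquad v\in TM .
$$
The $\psi$-length of a path is the mean of its $\phi$-lengths in the two
directions. Therefore
\begin{equation}\label{sym}
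 d_\psi(x,y)\ge\tfrac12\bigl(d_\phi(x,y)+d_\phi(y,x)\bigr).
\end{equation}

A (symmetric) pseudo-metric $\delta$ on $M$ is called \textit{admissible}
if $\delta\le d_\psi$. A real function $f$ on a subset of $M$ is
\textit{$\delta$-short} if $|f(x)-f(y)|\le\delta(x,y)$ for all $x,y$ in its
domain. A $\delta$-short function on a nonempty set $X\subset M$ has a
$\delta$-short extension to $M$, given by McShane's formula
\begin{equation}\label{mcshane}
 x\mapsto\inf_{y\in X}\{f(y)+\delta(x,y)\}.
\end{equation}
If $\delta$ is admissible, a $\delta$-short function on $M$ is Lipschitz in
local coordinates. So it is differentiable almost everywhere, and its
derivative satisfies $|d_xf(v)|\le\psi(v)$.

The next definition follows Ambrosio and Kirchheim \cite{AK}; it is a form
of Gromov's mass$^*$ \cite{frm}. The expression $|df\wedge dg|$ is a
density, so no orientation is needed to integrate it.

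\begin{definition}\label{def-mass}
The \textit{mass} of an admissible pseudo-metric $\delta$ is
$$
 \mass(\delta)=\sup\sum_i\int_{A_i}|df_i\wedge dg_i| ,
$$
where the supremum is taken over all finite families of disjoint Borel sets
$A_i\subset M$ and $\delta$-short functions $f_i,g_i:M\to\R$.
\end{definition}

\begin{lemma}\label{mass-area}
For every admissible $\delta$ one has
$\vol_2^{ht}(M,\phi)\ge\frac2\pi\mass(\delta)$. If $\phi$ is reversible,
then $\vol_2^b(M,\phi)\ge\frac\pi4\mass(\delta)$. If $\phi$ is Riemannian,
then $\area(M,\phi)\ge\mass(\delta)$.
\end{lemma}

\begin{proof}
It suffices to compare densities. Let $\xi,\eta\in T_x^*M$ be linearly
independent co-vectors bounded above by $\psi$. We regard $|\xi\wedge\eta|$
as a number by means of local coordinates.

The support function of $B_x^*$ is $\phi$, so $\psi$ is the support function
of $\frac12(B_x^*-B_x^*)$. Thus each of $2\xi$ and $2\eta$ is a difference
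of two points of $B_x^*$. In other words, $B_x^*$ contains a segment
representing $2\xi$, and its width across this segment is at least
$|2\xi\wedge2\eta|/|2\xi|$. The area of a planar convex set is at least
half the length of any segment in it times its width across that segment.
Hence $|B_x^*|\ge2|\xi\wedge\eta|$, which gives the first inequality.

If $\phi$ is reversible, then $\psi=\phi$ and $B_x$ lies in the
parallelogram $\{|\xi|\le1,\ |\eta|\le1\}$ of area $4/|\xi\wedge\eta|$.
This gives the second inequality. The third one follows from Hadamard's
inequality in an orthonormal basis.
\end{proof}

The topology of $M$ enters the proof only through the following standard
fact, which underlies Besicovitch's inequality.

\begin{lemma}\label{degree}
Let $(f,g):M\to\R^2$ be a Lipschitz map whose restriction to $\pd M$ is
$\gamma\circ\beta$, where $\gamma:S\to\R^2$ is a loop. Let $Q$ be an open
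rectangle disjoint from $\gamma(S)$ around which $\gamma$ has winding
number $\pm1$. Then
$$
 \int_{(f,g)^{-1}(Q)}|df\wedge dg|\ge q\,|Q| .
$$
\end{lemma}

\begin{proof}
If $M$ is oriented, the degree of $(f,g)$ over $Q$ is $\pm\deg\beta$. Hence
the integral of the form $df\wedge dg$ over $(f,g)^{-1}(Q)$ equals
$\pm q|Q|$.

Let $M$ be non-orientable and $q=1$. If a point of $Q$ were not in the
image, radial projection from this point would give a map $M\to S^1$ of odd
degree on $\pd M$. This is impossible because $\pd M$ is null-homologous
modulo~2. So the image contains $Q$, and the inequality follows from the
area formula \cite[3.2.3]{Federer}.
\end{proof}

\section{Chord diagrams}
\label{sec-chords}

The objects below are a weighted version of Cossarini's wall systems
\cite{Cos} on the disc, described in terms of the boundary circle alone.

\begin{definition}
A \textit{chord} $w$ of \textit{weight} $m_w>0$ consists of a subdivision of
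$S$ into four consecutive closed arcs $E,J,E',J'$ and a continuous function
$\chi_w:S\to[0,m_w]$ which equals $0$ on one of the arcs $J,J'$, equals
$m_w$ on the other, and is monotone on each of $E$ and $E'$. We call $E$
and $E'$ the \textit{feet} of $w$, and $J$ and $J'$ its \textit{sides}. A
side may be a single point.

A \textit{chord diagram} $W$ is a finite set of chords such that the
interiors of all their feet are disjoint. Two chords \textit{cross} if their
feet alternate along $S$. We put
$$
 d_W(x,y)=\sum_{w\in W}|\chi_w(x)-\chi_w(y)|,\qquad
 \cro(W)=\sum_{\{u,w\}}m_um_w ,
$$
where the last sum is over the unordered pairs of crossing chords.
\end{definition}

Clearly $d_W$ is a pseudo-metric on $S$, and it does not change if a
function $\chi_w$ is replaced by $m_w-\chi_w$.

In this section we abbreviate $d_{\phi_0}$ to $d$ and write
$$
 \sigma(x,y)=\tfrac12\bigl(d(x,y)+d(y,x)\bigr).
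$$
For a cyclically ordered set $P=\{p_1,\dots,p_N\}\subset S$, put
$f_i=d(p_i,\cdot)$ and
$$
 I(P)=\frac1{2\pi}\sum_{i=1}^N\int_Sf_i\,df_{i+1},
$$
with indices modulo $N$. We use two facts from \cite{I11}. First,
$$
 I(P)=\frac1\pi\int_D|\conv\{d_xf_1,\dots,d_xf_N\}|\,dx
$$
by \cite[Example~3.2, Remark~3.5 and Lemma~3.6]{I11}. In particular, $I(P)$
does not decrease when points are added to $P$. Second, if $\phi_0$ has
minimal geodesics, then
\begin{equation}\label{santalo}
 \sup_PI(P)=\vol_2^{ht}(D,\phi_0)
\end{equation}
by \cite[Propositions~3.7 and~3.8]{I11}.

\begin{prop}\label{approx}
Let $\phi_0$ and $c$ be as in Theorem~\ref{main}. Then the supremum of
$\cro(W)$ over the chord diagrams $W$ satisfying $d_W\le\sigma$ on
$S\times S$ is at least $\frac\pi4c\,\vol_2^{ht}(D,\phi_0)$.
\end{prop}

\begin{proof}
We measure the length of arcs of $S$ in the metric
$\frac12(\phi_0(v)+\phi_0(-v))$. Let $L$ be the length of $S$ and $\ell$ the
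resulting intrinsic distance on $S$. Then $\sigma\le\ell$ and $d\le2\ell$.

Fix $P=\{p_1,\dots,p_N\}$ with $N\ge3$. Let $S_i$ be the arc from $p_i$ to
$p_{i+1}$, let $\ell_i$ be its length, and let $h=\max\ell_i$. Write
$d_{ij}=d(p_i,p_j)$ and $\sigma_{ij}=\sigma(p_i,p_j)$, and put
$$
 \mu_{ij}=d_{ij}+d_{i+1,j+1}-d_{i+1,j}-d_{i,j+1}\qquad(i\ne j).
$$

If points $x,x',y,y'\in S$ are in this cyclic order, coincidences being
allowed, then a shortest path in $D$ from $x$ to $y$ meets a shortest path
from $x'$ to $y'$. Switching paths at a common point gives
$$
 d(x,y)+d(x',y')\ge d(x,y')+d(x',y).
$$
It follows that the function $g_i=f_{i+1}-f_i$ is nondecreasing along the
arc from $p_{i+1}$ to $p_i$ complementary to $S_i$. Its increment along
$S_j$ is $\mu_{ij}$. Thus
$$
 \mu_{ij}\ge0,\qquad\sum_{j\ne i}\mu_{ij}=d_{i,i+1}+d_{i+1,i}\le2\ell_i .
$$
We have $\int_Sf_i\,df_{i+1}=\int_Sf_i\,dg_i$. On $S_j$, $j\ne i$, the
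measure $dg_i$ is nonnegative and $f_i\le d_{ij}+2h$. On $S_i$ we have
$0\le f_i\le2h$, and the variation of $g_i$ is at most $4\ell_i$. Summation
over $i$ yields
\begin{equation}\label{I-bound}
 2\pi I(P)\le\sum_{i\ne j}\mu_{ij}d_{ij}+12hL .
\end{equation}

Now put $m_{ij}=\frac14(\mu_{ij}+\mu_{ji})$. For $k\ne l$, a telescoping sum
gives
\begin{equation}\label{split}
 \sum_{i=k}^{l-1}\ \sum_{j=l}^{k-1}m_{ij}=\sigma_{kl},
\end{equation}
where the indices run in the cyclic order. (This is the circular
decomposition of $\sigma$ on $P$, cf.\ \cite{BD,CF}.) In particular,
$s_i:=\sum_{j\ne i}m_{ij}$ equals $\sigma_{i,i+1}$, so $0<s_i\le\ell_i$.

Define a diagram $W$ as follows. It has a chord $w_{ij}$ of weight $m_{ij}$
for each unordered pair $\{i,j\}$ with $m_{ij}>0$, with one foot in $S_i$
and the other in $S_j$. The arc $S_i$ is divided, in any order, into feet of
lengths $m_{ij}\ell_i/s_i$, and the function of each chord is affine in arc
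length on each of its feet. The slopes are at most 1 in absolute value,
hence $d_W\le\ell$. By \eqref{split}, $d_W=\sigma$ on $P\times P$. Since
$\sigma\le\ell$ as well, we obtain
\begin{equation}\label{dW}
 d_W\le\min\{\ell,\ \sigma+4h\}\qquad\text{on $S\times S$}.
\end{equation}

Let us count the crossings. The chords with one foot in each of the two arcs
bounded by $p_i$ and $p_j$ have total weight $\sigma_{ij}$. Those of them
that have no foot in $S_i\cup S_j$ cross $w_{ij}$. The others have total
weight at most $s_i+s_j\le2h$. Therefore
$$
 \cro(W)\ge\frac14\sum_{i\ne j}m_{ij}(\sigma_{ij}-2h)
 \ge\frac18\sum_{i\ne j}\mu_{ij}\sigma_{ij}-\frac{hL}2 .
$$
We have $\sigma_{ij}\ge c\,d_{ij}$ by the definition of $c$. Together with
\eqref{I-bound} this gives
\begin{equation}\label{cr-bound}
 \cro(W)\ge\frac\pi4c\,I(P)-2hL .
\end{equation}

Finally, fix $\ep>0$. In a small coordinate neighborhood of a boundary
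point, $\phi_0$ is close to a constant norm and $S$ is $C^1$-close to a
line. Hence $\ell(x,y)/\sigma(x,y)\to1$ uniformly as $\sigma(x,y)\to0$.
Choose $r>0$ such that $\ell\le(1+\ep)\sigma$ whenever $\sigma\le r$. By
\eqref{santalo} and the monotonicity of $I$, there is a set $P$ with
$$
 I(P)>\vol_2^{ht}(D,\phi_0)-\ep,\qquad 4h\le\ep r,\qquad 2hL\le\ep .
$$
Then $d_W\le(1+\ep)\sigma$ everywhere by \eqref{dW}. Dividing all weights
and functions of $W$ by $1+\ep$, we get a diagram with $d_W\le\sigma$, and
$\cro(W)$ is divided by $(1+\ep)^2$. The proposition follows from
\eqref{cr-bound} as $\ep\to0$.
\end{proof}

\section{Removing a chord}
\label{sec-remove}

This section is devoted to the proof of the following inequality.

\begin{prop}\label{key}
Let $W$ be a chord diagram and $\delta$ an admissible pseudo-metric on $M$
such that
\begin{equation}\label{dominate}
 \delta(x,y)\ge d_W(\beta(x),\beta(y))\qquad\text{for all $x,y\in\pd M$}.
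\end{equation}
Then $\mass(\delta)\ge q\cro(W)$.
\end{prop}

We use induction on the number of chords. For the empty diagram there is
nothing to prove.

Among all sides of all chords of $W$, choose a side $J$ containing the least
number of feet. Let $w$ be the corresponding chord and $m=m_w$. Denote by
$E$ and $E'$ the feet of $w$ preceding and following $J$, and by $J'$ the
other side of $w$. No chord has both feet in $J$, for otherwise one of its
sides would contain fewer feet than $J$. So the chords having a foot in $J$
are precisely the chords that cross $w$. Let $k$ be their total weight and
put $W'=W\setminus\{w\}$. Then
\begin{equation}\label{cr-step}
 \cro(W)=\cro(W')+km .
\end{equation}
If $k=0$, we apply the induction hypothesis to $W'$ and $\delta$. So assume
that $k>0$.

For every chord $u$ crossing $w$, we may assume that $\chi_u$ is
nondecreasing along $J$. Let $F:S\to[0,k]$ be the sum of these functions.
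It equals $0$ on $E$, is nondecreasing along $J$, and equals $k$ on $E'$.
The functions of all other chords of $W'$ are constant on $E\cup J\cup E'$.
Hence
\begin{align}
 |F(a)-F(b)|&\le d_{W'}(a,b)\le d_W(a,b)
   &&\text{for all $a,b\in S$},\label{F1}\\
 |F(a)-F(b)|&=d_{W'}(a,b)
   &&\text{for $a,b\in E\cup J\cup E'$}.\label{F2}
\end{align}
Since $\chi_w$ takes the constant values $0$ and $m$ on the sides of $w$, we
also have
\begin{equation}\label{F3}
 d_W(a,b)=
 \begin{cases}
  d_{W'}(a,b),& a\in J,\ b\in J,\\
  d_{W'}(a,b)+m,& a\in J,\ b\in J'.
 \end{cases}
\end{equation}
For each $t\in[0,k]$ choose a point $p(t)\in J$ with $F(p(t))=t$. Then
$d_W(p(t),p(t'))=|t-t'|$.

By \eqref{dominate} and \eqref{F1}, the function $F\circ\beta$ is
$\delta$-short on $\pd M$. Extending it by \eqref{mcshane} and truncating,
we obtain a $\delta$-short function
$$
 f:M\to[0,k],\qquad f|_{\pd M}=F\circ\beta .
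$$
Similarly, for $t\in[0,k]$ the formula
$$
 \rho_t(x)=\inf_{y\in\pd M}\{d_W(p(t),\beta(y))+\delta(x,y)\}
$$
defines a $\delta$-short function on $M$ which equals
$d_W(p(t),\beta(\cdot))$ on $\pd M$. It is immediate from the formula that
\begin{equation}\label{rho}
 |\rho_t(x)-\rho_{t'}(x)|\le|t-t'| .
\end{equation}
Define the \textit{strip} of the chord $w$ by
$$
 \Sigma=\{x\in M:\rho_{f(x)}(x)\le m\}.
$$
It is closed by \eqref{rho}. Informally, $\Sigma$ consists of the points
within distance $m$ of a point of $J$ at which $f$ has the same value. The
strip may have any topology. We first show that it accounts for the
crossings of $w$.

\begin{lemma}\label{strip}
For every $\ep>0$ there are finitely many disjoint Borel sets
$A_i\subset\Sigma$ and $\delta$-short functions $g_i$ such that
$$
 \sum_i\int_{A_i}|df\wedge dg_i|\ge qkm-\ep .
$$
\end{lemma}

\begin{proof}
Let $n$ be so large that $\theta=k/n$ is less than $m/2$. For
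$i=0,\dots,n-1$ put
$$
 t_i=i\theta,\qquad g_i=\rho_{t_i},\qquad
 Q_i=(t_i,t_i+\theta)\times(\theta,m-\theta),\qquad
 A_i=(f,g_i)^{-1}(Q_i).
$$
The sets $A_i$ are disjoint because $f$ maps them to disjoint intervals. If
$x\in A_i$, then $\rho_{f(x)}(x)\le g_i(x)+\theta<m$ by \eqref{rho}. Thus
$A_i\subset\Sigma$.

On $\pd M$ we have $(f,g_i)=\gamma_i\circ\beta$, where
$$
 \gamma_i(a)=\bigl(F(a),\,d_W(p(t_i),a)\bigr),\qquad a\in S .
$$
Suppose that $t_i<F(a)<t_i+\theta$. Then $a\notin E\cup E'$. If $a\in J$,
the second coordinate of $\gamma_i(a)$ is $F(a)-t_i<\theta$. If $a\in J'$,
it is at least $m$ by \eqref{F3}. So $\gamma_i$ avoids $Q_i$, and it passes
below $Q_i$ only along $J$, where $F$ increases monotonically from $0$ to
$k$. Hence $\gamma_i$ has winding number $\pm1$ around $Q_i$. By
Lemma~\ref{degree},
$$
 \sum_i\int_{A_i}|df\wedge dg_i|\ge qn\theta(m-2\theta)=qk(m-2\theta),
$$
and it remains to take $n$ large.
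\end{proof}

Next we collapse the strip along the level sets of $f$. Let $\mathcal G$ be
the set of all $\delta$-short functions $g:M\to\R$ such that
$$
 |g(x)-g(y)|\le|f(x)-f(y)|\qquad\text{for all $x,y\in\Sigma$},
$$
and define
$$
 \delta'(x,y)=\sup_{g\in\mathcal G}|g(x)-g(y)| .
$$
This is a pseudo-metric on $M$ with $\delta'\le\delta$, so it is admissible.

\begin{lemma}\label{collapse}
$\delta'(x,y)\ge d_{W'}(\beta(x),\beta(y))$ for all $x,y\in\pd M$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{claim}
 d_{W'}\bigl(p(f(x)),\beta(y)\bigr)\le\delta(x,y)
 \qquad\text{for all $x\in\Sigma$, $y\in\pd M$}.
\end{equation}
Put $t=f(x)$. If $\beta(y)\in E\cup J\cup E'$, then by \eqref{F2} the
left-hand side equals
$$
 |t-F(\beta(y))|=|f(x)-f(y)|\le\delta(x,y).
$$
If $\beta(y)\in J'$, then by \eqref{F3} it equals
$$
 d_W(p(t),\beta(y))-m=\rho_t(y)-m\le\rho_t(y)-\rho_t(x)\le\delta(x,y),
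$$
since $\rho_t(x)\le m$. This proves \eqref{claim}.

Define a map $\Pi:\Sigma\cup\pd M\to S$ by $\Pi(x)=p(f(x))$ for
$x\in\Sigma$ and $\Pi(x)=\beta(x)$ for $x\in\pd M\setminus\Sigma$. Then
$$
 d_{W'}(\Pi(x),\Pi(y))\le\delta(x,y)\qquad
 \text{for all $x,y\in\Sigma\cup\pd M$}.
$$
Indeed, if both points lie in $\Sigma$, the left-hand side is
$|f(x)-f(y)|$. If exactly one of them does, this is \eqref{claim}. If
neither does, it follows from \eqref{dominate}. Moreover, \eqref{claim} with
$x=y$ shows that $d_{W'}(\Pi(y),\beta(y))=0$ for every $y\in\pd M$.

Fix $x\in\pd M$. The function $d_{W'}(\beta(x),\Pi(\cdot))$ is
$\delta$-short on $\Sigma\cup\pd M$; let $g$ be a $\delta$-short extension
of it to $M$. For $z,z'\in\Sigma$ we have
$$
 |g(z)-g(z')|\le d_{W'}(\Pi(z),\Pi(z'))=|f(z)-f(z')| ,
$$
so $g\in\mathcal G$. Finally, $g(x)=0$ and $g(y)=d_{W'}(\beta(x),\beta(y))$
for all $y\in\pd M$.
\end{proof}

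\begin{lemma}\label{add}
$\mass(\delta)\ge\mass(\delta')+qkm$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be $\delta'$-short functions on $M$. For $x,y\in\Sigma$ we
have $\delta'(x,y)\le|f(x)-f(y)|$. Hence the restriction of $(u,v)$ to
$\Sigma$ is the composition of $f$ with a Lipschitz map from a subset of
$\R$ to $\R^2$. Its image has zero area, and the area formula gives
$$
 \int_\Sigma|du\wedge dv|=0 .
$$
Consequently, the supremum defining $\mass(\delta')$ does not change if we
use only sets disjoint from $\Sigma$. Take any such family of sets and
$\delta'$-short functions. These functions are also $\delta$-short. Adding
the triples $(A_i,f,g_i)$ from Lemma~\ref{strip}, we obtain a family allowed
in the definition of $\mass(\delta)$, and the sum of the integrals grows by
at least $qkm-\ep$.
\end{proof}

By Lemma~\ref{collapse} and the induction hypothesis,
$\mass(\delta')\ge q\cro(W')$. Now Lemma~\ref{add} and \eqref{cr-step} give
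$$
 \mass(\delta)\ge q\cro(W')+qkm=q\cro(W).
$$
Proposition~\ref{key} is proved.

\section{Proof of Theorem \ref{main}}
\label{sec-proof}

Let $W$ be a chord diagram with $d_W\le\sigma$. By \eqref{sym} and
\eqref{assum},
$$
 d_\psi(x,y)\ge\sigma(\beta(x),\beta(y))\ge d_W(\beta(x),\beta(y))
 \qquad\text{for all $x,y\in\pd M$}.
$$
Thus Proposition~\ref{key} applies to $\delta=d_\psi$ and gives
$\mass(d_\psi)\ge q\cro(W)$. Taking the supremum over $W$ and using
Proposition~\ref{approx}, we obtain
$$
 \mass(d_\psi)\ge\frac\pi4\,cq\,\vol_2^{ht}(D,\phi_0)=\frac\pi4A .
$$
The three inequalities of Lemma~\ref{mass-area} now yield assertions (1),
(2) and (3) of Theorem~\ref{main}. When $\pd M=S$ and $\beta$ is the
identity, assertion (1) is Theorem~\ref{finsler}, and assertion (3) with a
Riemannian $\phi_0$ is Theorem~\ref{riem}. \qed

\end{document}
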